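\documentclass{amsart}

\usepackage[vmargin=3cm, hmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{defi}[Thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dlog}{d\log}

\title[Formality of the framed 2-discs and circle averages]{Formality of the framed little 2-discs operad and circle averages}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We give a short proof that the framed little 2-discs operad is
  formal over the real numbers. Integrating Arnold's logarithmic forms
  gives a map from chains to complex homology, but this map fails to
  respect operad composition. We observe that the failure disappears
  on rotation-invariant chains, by the mean value property of
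  holomorphic functions. Such chains exist among de Rham currents, and
  they carry all of the homology. An explicit resolution then replaces
  complex coefficients by real ones. The proof uses no associators,
  graph complexes, logarithmic geometry or minimal models.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the \emph{framed little 2-discs operad}
$fD_2$. A point of $fD_2(n)$ is a list of $n$ complex affine
embeddings of the closed unit disc into itself with disjoint images,
and the operad structure comes from composing embeddings. Requiring
the derivatives to be real and positive gives the \emph{little 2-discs
  operad} $D_2$. By a theorem of Getzler \cite{Getzler}, the homology
of $fD_2$ is the Batalin-Vilkovisky operad $BV$.

A second model is the \emph{framed Fulton-MacPherson operad}
$fFM=FM\rtimes S^1$, built from compactified configuration spaces of
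the plane. Salvatore \cite[\S 4]{Salvatore} showed that $fFM$ and
$fD_2$ are joined by a zigzag of weak equivalences of topological
operads, so either can be used to study formality. We shall work with
$fD_2$.

Formality of $D_2$ is due to Tamarkin \cite{Tamarkin} and Kontsevich
\cite{Ko,LV}. Our aim is to give an elementary proof of the framed
version, which was established by Giansiracusa and Salvatore
\cite[Theorem 1.2]{GS} and independently by \v{S}evera \cite{Severa}.

\begin{Thm}\label{main}
  The operads $C_*(fFM)$ and $C_*(fD_2)$ of real singular chains are
  joined to their homology $BV$ by a zigzag of quasi-isomorphisms of
  operads of real chain complexes.
\end{Thm}

Operads here are symmetric and have an identity in arity one, which
morphisms preserve. We include the point $fD_2(0)$; deleting arity
zero throughout gives the version without it. The statement for
semi-algebraic chains on $fFM$ is equivalent, by the comparison with
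singular chains in \cite{HLTV}.

The earlier proofs each rest on a substantial theory. Giansiracusa and
Salvatore build on Kontsevich's graph complex and its semi-algebraic
fibre integrals, and Merkulov \cite{Merkulov} has a recent variant
with hypergraphs. \v{S}evera's argument starts from the existence of a
Drinfeld associator. The weight arguments of Petersen \cite{Petersen}
for $D_2$, and of Boavida de Brito, Horel and Robertson \cite{BHR} for
$fD_2$, start from an action of the Grothendieck-Teichm\"uller group
and the existence of suitable elements in it.

Closest to this note is the proof of Vaintrob \cite{Vaintrob}, which
follows a suggestion of Beilinson; see also Dupont, Panzer and Pym
\cite{DPP}. The idea of obtaining operadic formality from logarithmic
forms is theirs. To make these forms compatible with composition they
replace the discs by an operad of logarithmic schemes, and then apply
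a monoidal Betti-de Rham comparison for such schemes. This gives
formality over $\C$. Our observation is that the same compatibility
holds on the ordinary discs after averaging over a circle. The only
results we then need are de Rham's theorem and Arnold's computation of
the cohomology of configuration spaces, neither of which concerns
operads. Every integral pairs a smooth form with a compactly supported
current, so there is nothing to regularise. We treat only the
statement of Theorem \ref{main}, and not the cyclic or coalgebra
refinements found in \cite{Merkulov,Vaintrob}.

Two other ingredients have precedents. Averaging over the gluing angle
is familiar from the level-matching projection of closed string field
theory \cite{Zwiebach}. Descent of formality along field extensions is
known in many settings \cite{GNPR,Emprin}. The direct construction
that we use for it combines two known ideas: that formality is
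governed by the linear problem of lifting the Euler derivation
\cite{Kaledin,Manetti}, and that a model with a pure weight grading
can be truncated so as to map to its homology \cite{Petersen,CH}.

\subsection{Outline of the proof}

Let $H=H_*(fD_2;\R)$, and write the little discs as
$\zeta\mapsto z_j+a_j\zeta$. The forms $\dlog(z_j-z_k)$ and
$\dlog a_j$ generate a copy of the complex cohomology inside the de
Rham complex, so integrating them gives a map $I$ from chains to
$H\otimes\C$. Suppose that we rotate a configuration with centres
$w_k$ by $u\in S^1$ and insert it into the $i$-th disc of another. All
the generators pull back to sums of generators, except those which
become
\[
\dlog(z_i-z_j+u\,a_iw_k).
\]
For $I$ to respect composition we would like to set $u=0$ here. Any
product of these forms is holomorphic in $u$ on the unit disc, and so
averaging over $u\in S^1$ does exactly that.

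In order to average chains we pass from smooth singular chains to an
operad $P$ of currents. In Section \ref{currents} we show that the
invariant currents, together with two more elements that supply the
identity, form a quasi-isomorphic suboperad $Q$. In Section
\ref{integral} we show that $I:Q\to H\otimes\C$ is a morphism of
operads. In Section \ref{real} we use $I$ to write down a real
resolution $M$ of $H$, which completes the zigzag
\begin{equation}\label{zigzag}
C_*(fD_2)\leftarrow C^\infty_*(fD_2)\to P\leftarrow Q\leftarrow M\to H .
\end{equation}

\section{An averaging idempotent on currents}\label{currents}

Regard a point $(z,a)\in\C^n\times\C^n$ as the list of maps
$\zeta\mapsto z_j+a_j\zeta$. The spaces $\C^{2n}$ then form an operad
with polynomial structure maps: the composite $(z,a)\circ_i(w,b)$ is
obtained by replacing the entry $(z_i,a_i)$ with the entries
\[
(z_i+a_iw_k,\ a_ib_k),\qquad k=1,\dots,n,
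\]
where $n$ is the arity of $(w,b)$. The suboperad $fD_2$ is defined by
\[
a_j\neq0,\qquad |z_j|+|a_j|\leq1,\qquad
|a_j|+|a_k|<|z_j-z_k|\quad(j\neq k).
\]

By a \emph{current} of degree $r$ on a manifold we always mean a
compactly supported real one, that is, a continuous linear functional
on the space of all smooth real $r$-forms \cite{deRham}. A current can
be evaluated on any real or complex form defined near its support, and
it is zero on forms of other degrees. Boundary, push-forward and cross
product are determined by
\[
(\partial x)(\alpha)=x(d\alpha),\qquad
(f_*x)(\alpha)=x(f^*\alpha),\qquad
(x\times y)(\alpha\times\beta)=x(\alpha)\,y(\beta).
\]
Let $P(n)$ be the complex of currents on $\C^{2n}$ with support in
$fD_2(n)$. The rule $x\circ_iy=(\circ_i)_*(x\times y)$ makes $P$ an
operad. Its identity $1$ is the Dirac mass at the identity map. Let
$C^\infty_*(fD_2(n))$ be spanned by the singular simplices of
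$fD_2(n)$ that are smooth as maps to $\C^{2n}$.

\begin{lem}\label{derham}
  Inclusion and integration give quasi-isomorphisms of operads
  \[
  C_*(fD_2)\leftarrow C^\infty_*(fD_2)\to P .
  \]
\end{lem}

\begin{proof}
  Composition of singular chains is defined by the shuffle product,
  which is an oriented triangulation of a product of simplices. It
  therefore preserves smooth chains, and integration carries it to the
  cross product of currents. So both maps are morphisms of operads.

  Let $U\subset fD_2(n)$ be the subset where $|z_j|+|a_j|<1$ for all
  $j$. It is open in $\C^{2n}$. On the subcomplexes supported in $U$
  both maps are quasi-isomorphisms, by smooth approximation and by de
  Rham's theorem that the currents on an oriented manifold compute its
  real homology \cite[Chapter IV]{deRham}. The smooth homotopy
  $(z,a)\mapsto(tz,ta)$, $\frac12\leq t\leq1$, preserves $fD_2(n)$ and
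  $U$, and at $t=\frac12$ it takes the former into the latter. Hence
  each of the three complexes is chain homotopy equivalent, via
  inclusion, to its subcomplex supported in $U$.
\end{proof}

We use this lemma to identify $H_*(P)$ with $H$. The rotations form a
circle $S^1\subset fD_2(1)$, parametrised by
$\gamma(t)=(0,\exp(2\pi\ii\,t))$.

\begin{defi}
  The currents $e,h\in P(1)$, of degrees $0$ and $1$, are given by
  \[
  e(\varphi)=\int_0^1\varphi(\gamma(t))\,dt,\qquad
  h(\alpha)=\int_0^1\bigl(t-\tfrac12\bigr)\,\gamma^*\alpha .
  \]
\end{defi}

Note that $e$ is the Haar measure of the circle regarded as a
$0$-cycle, and not its fundamental $1$-cycle.

\begin{lem}\label{identities}
  We have $\partial h=1-e$, \ $e\circ e=e$, and
  $e\circ h=h\circ e=h\circ h=0$.
\end{lem}

\begin{proof}
  The first identity is integration by parts, and the second is the
  invariance of Haar measure. The value of $e\circ h$ or $h\circ e$ on
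  $\alpha$ is the value of $h$ on the rotation average of
  $\alpha|_{S^1}$. That average is a constant multiple of $dt$, and
  $\int_0^1(t-\frac12)\,dt=0$. Finally, $h\circ h$ is pushed forward
  from a current of degree $2$ on the circle, so it is zero.
\end{proof}

Call $x\in P(n)$ \emph{invariant} if $e\circ x=x$ and $x\circ_je=x$
for all $j$. The invariant currents form subcomplexes $P^{inv}(n)$,
closed under permutations and composition. They do not include the
identity $1$. To restore it, let $J$ be the span of $1-e$ and $h$,
placed in arity one.

\begin{prop}\label{suboperad}
  Every composite of an element of $J$ with an element of $P^{inv}$,
  in either order, is zero. The sum $Q=P^{inv}\oplus J$ is a suboperad
  of $P$, and its inclusion is a quasi-isomorphism.
\end{prop}

\begin{proof}
  By Lemma \ref{identities}, $J$ is an acyclic subcomplex,
  $J\circ J\subset J$, and $e\circ J=J\circ e=0$. The last property
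  gives the first assertion, and shows that the sum is direct. Thus
  $Q$ is closed under composition, and it contains $1=e+(1-e)$.

  The chain map $x\mapsto e\circ x\circ(e,\dots,e)$ is a projection of
  $P$ onto $P^{inv}$. It induces the identity on $H_*(P)$ because
  $[e]=[1]$. Hence $P^{inv}\to P$ is a quasi-isomorphism, and so is
  $Q\to P$ since $J$ is acyclic.
\end{proof}

\section{Compatibility of integration with averaged composition}
\label{integral}

Let $Y(n)\subset\C^{2n}$ be the complement of the hyperplanes
$z_j=z_k$ $(j\neq k)$ and $a_j=0$. It is the product of the
configuration space of $n$ points in $\C$ with $(\C^\times)^n$. The
inclusion $fD_2(n)\subset Y(n)$ is the usual homotopy equivalence,
which records the centres and the derivatives of the discs. Let $A(n)$
be the unital complex algebra of closed forms on $Y(n)$ generated by
the $\dlog(z_j-z_k)$ and the $\dlog a_j$.

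\begin{Thm}[{Arnold \cite{Arnold}, Brieskorn \cite[Lemme 5]{Brieskorn}}]
  Taking cohomology classes gives an isomorphism
  $A(n)\to H^*(Y(n);\C)$.
\end{Thm}

We may therefore identify $H(n)\otimes\C$ with the dual of $A(n)$, and
define
\[
I:P(n)\to H(n)\otimes\C,\qquad \langle I(x),\omega\rangle=x(\omega)
\quad\text{for }\omega\in A(n).
\]
This map is real linear, preserves degree, and commutes with
permutations. It vanishes on boundaries because the forms in $A(n)$
are closed. By Lemma \ref{derham} every cycle is homologous to a
smooth singular one, so
\begin{equation}\label{cycles}
I(x)=[x]\qquad\text{whenever }\partial x=0 .
\end{equation}
The following lemma is the main step of the proof.

\begin{lem}\label{average}
  For all $x\in P(m)$, $y\in P(n)$ and $1\leq i\leq m$,
  \[
  I\bigl(x\circ_i(e\circ y)\bigr)=I(x)\circ_iI(y).
  \]
\end{lem}

\begin{proof}
  Use coordinates $(z,a)$ on $Y(m)$ and $(w,b)$ on $Y(n)$. Let
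  $V\subset Y(m)\times Y(n)$ be the open set where
  \[
  |a_iw_k|<|z_i-z_j|\qquad\text{for all $k$ and all $j\neq i$}.
  \]
  It contains $fD_2(m)\times fD_2(n)$. For fixed $u\in S^1$ consider
  the map
  \[
  \mu_u:V\to Y(m+n-1),\qquad \mu_u(z,a,w,b)=(z,a)\circ_i(uw,ub).
  \]
  It pulls back each generator of $A(m+n-1)$ to one of the forms
  \begin{gather*}
    \dlog a_j,\qquad \dlog(z_j-z_{j'}),\qquad
    \dlog a_i+\dlog b_k,\qquad \dlog a_i+\dlog(w_k-w_{k'}),\\
    \dlog(z_i-z_j+u\,a_iw_k)
    =\frac{d(z_i-z_j)+u\,d(a_iw_k)}{z_i-z_j+u\,a_iw_k},
  \end{gather*}
  where $j,j'\neq i$. Only the last depends on $u$. At each point of
  $V$ its coefficients are holomorphic in $u$ on a neighbourhood of
  the disc $|u|\leq1$, and at $u=0$ it equals $\dlog(z_i-z_j)$.

  Let $\omega$ be a product of generators, and for $|u|\leq1$ let
  $\omega_u$ be the product of the corresponding forms in this list.
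  Then $\omega_u$ is holomorphic in $u$, it equals $\mu_u^*\omega$
  when $|u|=1$, and $\omega_0$ lies in $A(m)\otimes A(n)$. By the mean
  value property, applied at each point of $V$,
  \[
  \delta(\omega):=\int_0^1\mu^*_{\exp(2\pi\ii\,t)}\omega\;dt=\omega_0 .
  \]
  Thus averaging defines a complex linear map
  $\delta:A(m+n-1)\to A(m)\otimes A(n)$.

  The current $x\circ_i(e\circ y)$ is the push-forward of
  $x\times e\times y$ under composition. Since $e$ has degree $0$, it
  discards the terms containing $du$ and averages the others over $u$.
  So Fubini's theorem for currents gives
  \[
  \bigl(x\circ_i(e\circ y)\bigr)(\omega)=(x\times y)(\delta\omega)
  =\langle I(x)\otimes I(y),\delta\omega\rangle .
  \]
  In other words $I(x\circ_i(e\circ y))=\delta^*(I(x)\otimes I(y))$,
  where $\delta^*$ is the transpose of $\delta$. To identify
  $\delta^*$, take $x$ and $y$ to be cycles. Then \eqref{cycles} and
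  $[e]=[1]$ give $\delta^*([x]\otimes[y])=[x]\circ_i[y]$. Classes of
  cycles span $H\otimes\C$ over $\C$, so $\delta^*$ is the composition
  $\circ_i$ of $H\otimes\C$.
\end{proof}

\begin{prop}\label{morphism}
  The restriction $I:Q\to H\otimes\C$ is a morphism of operads of real
  chain complexes, where the target has zero differential.
\end{prop}

\begin{proof}
  The identity is preserved by \eqref{cycles}, so it remains to check
  that $I(x\circ_iy)=I(x)\circ_iI(y)$. If $x$ and $y$ are invariant
  then $e\circ y=y$, and this is Lemma \ref{average}. The same lemma
  shows that $I$ vanishes on $J$, since for $y\in J$ we have
  $I(y)=I(1)\circ I(y)=I(e\circ y)=0$. If $x$ or $y$ lies in $J$ then
  so does $x\circ_iy$, by Proposition \ref{suboperad} and
  $J\circ J\subset J$, and both sides are zero.
\end{proof}

\section{From complex to real coefficients}\label{real}

Proposition \ref{morphism} already gives formality over $\C$. The
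passage to $\R$ is purely algebraic.

\begin{prop}\label{descent}
  Let $Q$ be any operad of real chain complexes, with homology $H$.
  Suppose that $I:Q\to H\otimes\C$ is a morphism of operads of real
  chain complexes with $I(x)=[x]$ for every cycle $x$. Then there are
  quasi-isomorphisms of real operads $Q\leftarrow M\to H$.
\end{prop}

\begin{proof}
  For each integer $s\geq0$, let $M^s$ consist, in each arity and
  degree, of the pairs $(p,q)$ of elements of $Q$ of that arity and
  degree such that
  \begin{equation}\label{condition}
  I(q)=s\ii\,I(p).
  \end{equation}
  When $s=0$ we require in addition that $p$ and $q$ be cycles. Put
  $M=\bigoplus_{s\geq0}M^s$. Its differential is zero on $M^0$, and
  for $s>0$ it is
  \[
  \partial:M^s\to M^{s-1},\qquad\partial(p,q)=(\partial p,\partial q).
  \]
  This is well defined because $I\partial=0$. Permutations act on both
  entries, the identity is $(1,0)\in M^0$, and composition is
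  \[
  M^s\otimes M^t\to M^{s+t},\qquad
  (p,q)\circ_i(p',q')=(p\circ_ip',\ q\circ_ip'+p\circ_iq').
  \]
  The result satisfies \eqref{condition} for $s+t$, because $I$
  respects composition and composition in $H\otimes\C$ is complex
  bilinear. These are the formulas for the elements $p+\varepsilon q$
  of the operad $Q\otimes\R[\varepsilon]/(\varepsilon^2)$, so the
  operad axioms and the Leibniz rule hold in $M$.

  Define $\phi:M\to Q$ by $\phi(p,q)=p$. Define $\psi:M\to H$ by
  $\psi(p,q)=[p]$ on $M^0$, and by zero on $M^s$ for $s>0$. Both are
  morphisms of operads of chain complexes.

  We claim that $(p,q)\in M^s$ is a boundary in $M$ whenever $p$ and
  $q$ are boundaries in $Q$. Write $p=\partial p_1$ and
  $q=\partial q_1$. Taking real and imaginary parts in $H\otimes\C$,
  we can choose cycles $p_0,q_0$ of $Q$ with
  \[
  I(q_1)-(s+1)\ii\,I(p_1)=[q_0]-(s+1)\ii\,[p_0].
  \]
  Then $(p_1-p_0,\,q_1-q_0)$ lies in $M^{s+1}$ and has boundary
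  $(p,q)$, as claimed.

  Every cycle of $M$ is a sum of cycles $(p,q)\in M^s$. For such a
  cycle \eqref{condition} reads $[q]=s\ii\,[p]$. Both classes are
  real, so $[q]=0$, and also $[p]=0$ if $s>0$. It follows that $\phi$
  and $\psi$ induce the same map $H_*(M)\to H$, and by the claim this
  map is injective. It is surjective because $(p,0)\in M^0$ for every
  cycle $p$ of $Q$.
\end{proof}

By Proposition \ref{morphism} and \eqref{cycles}, this applies to the
operad $Q$ of Section \ref{currents} and supplies the last two arrows
of \eqref{zigzag}. The first three are quasi-isomorphisms by Lemma
\ref{derham} and Proposition \ref{suboperad}. Hence $C_*(fD_2)$ is
quasi-isomorphic to $H=BV$. Applying singular chains to the
equivalence $fFM\simeq fD_2$ gives the same conclusion for $C_*(fFM)$,
and Theorem \ref{main} is proved.

\end{document}
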